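# Isotropic SL(2,ℝ)-invariant subbundles exist exactly in genus at least four, and a sharp bound for the Forni bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matheus and Weitze-Schmithüsen constructed origamis whose Hodge bundles have nonzero isotropic SL(2,ℝ)-invariant subbundles. Their smallest example has genus 15. We show that such subbundles exist in genus $g$ if and only if $g\ge4$, and that their maximal rank then lies between $\lfloor g/3\rfloor$ and $\lfloor 2g/3\rfloor+1$. The upper bound follows from a bound on the Forni bundle of an arbitrary orbit closure, which is attained in every genus $g\equiv4\pmod 6$.

## 1. Introduction

Let $\nu$ be an ergodic SL(2,ℝ)-invariant probability measure on the unit-area locus of a stratum $\mathcal H(m_1,\dots,m_n)$ of genus $g$, with all $m_i\ge1$. As in [MW], the Hodge bundle is the quotient of the trivial bundle with fibre $H^1(X,\mathbb R)$ over Teichmüller space by the whole mapping class group. We do not pass to finite covers or mark extra points.

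An *invariant subbundle* is thus a measurable family of subspaces that is equivariant under the mapping class group and constant along SL(2,ℝ)-orbits. Over the closed orbit of an origami $(X,\omega)$, invariant subbundles correspond to subspaces of $H^1(X,\mathbb R)$ preserved by the full affine group $\mathrm{Aff}(X,\omega)$.

The *Forni bundle* $F$ is the largest invariant subbundle on which the Kontsevich–Zorich cocycle preserves the Hodge norm. It is symplectic, and we write its rank as $2u$. It contains every isotropic invariant subbundle, so these have rank at most $u$.

### Previous results

Answering a question of Eskin and Forni, Matheus and Weitze-Schmithüsen [MW] proved that nonzero isotropic invariant subbundles exist. Their explicit examples are an origami of genus 15 with 512 squares and a family of genus $12k-4$, for odd $k\ge5$. The subbundles they produce have rank at most 3. I know of no later improvement of the genus or the rank.

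In the opposite direction, the following is known.

* There are no zero Lyapunov exponents in genus 2 [Ba]. In genus 3 they occur only for the Eierlegende Wollmilchsau, by Aulicino, Benirschke and Norton [ABN].
* For $g\ge 2$, the equality $u=g-1$ holds for only two orbits, of genus 3 and 4 (see [Mö2], [AN]).
* The best bound I know in terms of $g$ alone is $u\le(5g+1)/6$. Chen, Lu and Zuo [CLZ, §3.3] proved it for all non-isotrivial families of curves, extending Xiao [X]. There is also a bound involving the Clifford index [GST].

### New results

**Theorem A.** *There is a measure $\nu$ in genus $g$ with a nonzero isotropic invariant subbundle if and only if $g\ge4$.*

*More precisely, for every $g\ge4$ there is an explicit origami of genus $g$, with at most $8g/3+8$ squares, whose orbit carries rational isotropic invariant subbundles of each rank $1,\dots,\lfloor g/3\rfloor$.*

The example in genus 4 has 16 squares. The example in genus 15 has 48 squares and reaches rank 5.

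**Theorem B.** *For every ergodic SL(2,ℝ)-invariant probability measure on $\mathcal H(m_1,\dots,m_n)$, with $g\ge2$,*
$$u\le\frac{2g+4}{3}-\frac16\sum_{i=1}^n\frac{m_i}{m_i+1}.\tag{1}$$
*In particular*
$$u\le\lfloor 2g/3\rfloor+1.\tag{2}$$
*Equality holds in (2) for some origami in every genus $g\equiv4\pmod6$.*

The bound (2) is strictly stronger than $u\le(5g+1)/6$ for $g=7$ and for all $g\ge10$, and its coefficient $2/3$ is optimal.

**Corollary C.** *Let $r(g)$ be the largest rank of an isotropic invariant subbundle in genus $g$. Then $r(g)=0$ for $g\le3$, and*
$$\lfloor g/3\rfloor\le r(g)\le\lfloor2g/3\rfloor+1\qquad(g\ge4).$$

We do not determine $r(g)$ exactly. The equality statement in Theorem B concerns $u$.

### Methods and credit

The origamis in Theorem A are fibre products of a Belyi map with an elliptic double cover. This construction is due to Möller [Mö1]; see also [Ni]. That Belyi maps produce zero exponents was observed in [FMZ] and [GH]. Our task is to choose the Belyi maps so that the genus is small and the entire affine group is under control. For the latter we use ramification data, as in [MW]. The "only if" part of Theorem A is a short deduction from [Ba] and [ABN].

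For Theorem B we relate Harder–Narasimhan slopes to vanishing orders, as in Yu–Zuo [YZ], and we use Noether's formula, as in [X] and [CLZ]. There are two new steps.

1. The product $(\alpha,\alpha')\mapsto\alpha\alpha'/\omega$ gives an additive inequality between the slopes of the Hodge bundle (§4).
2. Every orbit closure contains algebraic curves that behave numerically almost like Teichmüller curves (§5).

## 2. Results used

Write $g_t=\mathrm{diag}(e^t,e^{-t})$, and $r_\theta$ for rotations. Let $\mathrm{sys}(\omega)$ be the length of the shortest saddle connection divided by $\mathrm{area}(\omega)^{1/2}$.

**(Q1)** The measure $\nu$ is the affine measure of a $\mathrm{GL}^+(2,\mathbb R)$-orbit closure $\mathcal M$, and $\mathcal M$ is an algebraic subvariety of the stratum [EM], [EMM], [Fi1].

**(Q2)** The Forni bundle is symplectic, all its exponents vanish, and it contains every isotropic invariant subbundle [EM, Appendix A]. It agrees almost everywhere with a flat subbundle over $\mathcal M$ [AEM, Theorem 1.3]. This is the largest flat subbundle with relatively compact monodromy [AEM, Theorem 2.4], [Fi2].

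**(Q3)** If $g\le3$ and $\nu$ has a zero exponent, then $\mathcal M$ is the orbit of the Eierlegende Wollmilchsau [Ba, Theorem 15.1], [ABN, Theorem 1.1].

**(Q4)** For every translation surface $\omega$ of genus at least 2,
$$\sup_{t>0}\int_0^{2\pi}\mathrm{sys}(g_tr_\theta\omega)^{-1}\,d\theta<\infty$$
[EMa, Theorem 5.2].

**(Q5)** Let $A$ be a line bundle with a smooth Hermitian metric on a smooth projective variety $N$. It is *pseudoeffective* if there is a function $\varphi\not\equiv-\infty$ on $N$ such that $\varphi+\log|v|$ is plurisubharmonic for every local holomorphic frame $v$ of $A^{-1}$. Such a $\varphi$ is bounded above. If $A$ is not pseudoeffective, then it has negative degree on some irreducible curve, which can be chosen to meet any given dense Zariski open set [BDPP, Theorems 0.2 and 2.2].

## 3. Proof of Theorem A

### 3.1. Genus at most three

Let $W\ne0$ be an isotropic invariant subbundle in genus $g\le3$. By (Q2) and (Q3), it lives over the orbit of the Eierlegende Wollmilchsau.

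The translation automorphisms of this surface form the quaternion group $Q_8$, and the quotient by the central involution is a torus. So $H^1$ is the sum of the tautological plane and the 4-dimensional $(-1)$-eigenspace of that involution. This eigenspace is a module over the real quaternions, hence an irreducible real representation of $Q_8$.

The tautological plane has exponents $\pm1$, so $W\subset F$ lies in the $(-1)$-eigenspace. The fibres of $W$ are $Q_8$-invariant, and being isotropic they have dimension at most 3. Hence $W=0$, a contradiction.

### 3.2. Three families of permutations

Let $g\ge4$ and $h=\lfloor g/3\rfloor$. Define $d$ and $c\in S_d$ by the following table, and put $a=(1\,2\,\cdots\,d)$.

| Case | $g$ | $d$ | $c$ | cycle type of $c$ |
|---|---|---|---|---|
| I | $3h$, $h\ge2$ | $2h+2$ | $(1\ 3)(2\ 4\ 5\cdots d)$ | $(2,2h)$ |
| II | $3h+1$ | $2h+2$ | $(2\ 3\cdots d)$ | $(1,2h+1)$ |
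| III | $3h+2$ | $2h+3$ | $(1\ 3)(2\ 4\ 5\cdots d{-}1)$ | $(1,2,2h)$ |

For $d=5$ the last permutation is $(1\ 3)(2\ 4)$. We compose from right to left. In each case $ca$ is a $d$-cycle:

* Case I: $ca=(1,4,6,\dots,d,\ 3,5,\dots,d-1,\ 2)$.
* Case II: $ca=(1,3,\dots,d-1,\ 2,4,\dots,d)$.
* Case III: $ca=(1,4,6,\dots,d-1,\ d,\ 3,5,\dots,d-2,\ 2)$.

**Lemma 3.1.** *The permutation group $G=\langle a,c\rangle$ is primitive and is not regular.*

*Proof.* It is not regular because $c$ has cycles of different lengths.

In the three cases, $b=a^{-1}c$ equals $(1\ 2\ 3\ d)$, $(1\ d)$ and $(1\ 2\ 3\ d\ d{-}1)$ respectively. Its support therefore lies in $\{-1,0,1,2,3\}$ modulo $d$.

A nontrivial block system invariant under $a$ consists of the congruence classes modulo a divisor $k$ of $d$, with $2\le k\le d/2$. Since $b(1)\equiv1\pm1$, the permutation $b$ moves the block containing $1$. So this whole block lies in the support of $b$. It contains $1+k$, which forces $k=2$. Then $d$ is even and the block contains $d-1$. But $b$ fixes $d-1$ in case II, and also in case I, where $d\ge6$. This is a contradiction. ∎

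### 3.3. The origamis

Let $\Lambda=2\mathbb Z+2i\mathbb Z$ and $T=\mathbb C/\Lambda$. Let $\wp:T\to T/\{\pm1\}=\mathbb P^1$ be the quotient map, with branch values $0,1,\infty,t$.

Let $\beta:C\to\mathbb P^1$ be the degree $d$ cover branched only over $0,1,\infty$, with monodromies $a$, $c$ and $(ca)^{-1}$. By Riemann–Hurwitz,
$$2g(C)-2=d-2-\#\{\text{cycles of }c\}=2h-2,$$
so $C$ has genus $h$.

Let $X$ be the normalization of $C\times_{\mathbb P^1}T$. It has projections $\rho:X\to C$ of degree 2 and $\pi:X\to T$ of degree $d$. The double cover $\rho$ is branched exactly at the points over $\{0,1,\infty,t\}$ where $\beta$ has odd local degree. The number of these points is $2h+2$, $2h+4$ or $2h+6$ in cases I, II, III. Hence $X$ is connected, of genus $3h$, $3h+1$ or $3h+2$ respectively. This is $g$ in each case.

Put $\omega=\pi^*dz$. The map $\pi$ is branched only over the 2-torsion subgroup $T[2]=\mathbb Z[i]/\Lambda$. So $(X,\omega)$ is an origami with $4d\le 8g/3+8$ squares.

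**Lemma 3.2.** *The covers $\beta$ and $\pi$ have trivial deck groups, and the lattice of absolute periods of $\omega$ is $\Lambda$.*

*Proof.* The fundamental group of $T\setminus T[2]$ has index two in that of $\mathbb P^1\setminus\{0,1,\infty,t\}$. The other coset contains a loop around $t$, which acts trivially on the fibre of $\beta$. So $\pi$ and $\beta$ both have monodromy group $G$.

By Lemma 3.1, neither cover is Galois, and neither has a proper intermediate cover. The quotient by the deck group is an intermediate cover, so both deck groups are trivial.

If $\Lambda'\subset\Lambda$ is the period lattice, then $\pi$ factors as $X\to\mathbb C/\Lambda'\to T$. The first map has degree greater than one, so the second is an isomorphism. ∎

**Proposition 3.3.** *The group $\mathrm{Aff}(X,\omega)$ preserves $H=\rho^*H^1(C,\mathbb Q)$ and acts on it through a group of order at most two.*

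*Proof.* Let $f\in\mathrm{Aff}(X,\omega)$. Its derivative $Df$ preserves the period lattice $\Lambda$. The map $\pi\circ f-Df\circ\pi:X\to T$ is locally constant away from the zeros of $\omega$, hence constant. So $f$ covers an affine map $f_T$ of $T$.

The map $f_T$ permutes the branch points of $\pi$, which form a nonempty subset of $T[2]$. Its translation part therefore lies in $T[2]$. Thus $f_T$ preserves $T[2]$ and commutes with $-1$.

Let $\iota$ be the deck involution of $\rho$. It covers $-1$, so $f\iota f^{-1}\iota^{-1}$ is a deck transformation of $\pi$. By Lemma 3.2, $f$ commutes with $\iota$. Hence $f$ descends to a homeomorphism $f_C$ of $C$. This in turn covers an orientation-preserving homeomorphism $f_P$ of $\mathbb P^1$ that permutes $0,1,\infty,t$.

This permutation preserves the ramification profiles of $\beta$. They are $(d)$ over $0$ and $\infty$, the cycle type of $c$ over $1$, and $(1,\dots,1)$ over $t$. So $f_P$ fixes $1$ and $t$. The maps $f$ for which $f_P$ fixes all four points therefore form a subgroup of index at most two.

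Let $f$ lie in this subgroup. The pure mapping class group of the sphere with three marked points is trivial. So $f_P$ is isotopic to the identity through homeomorphisms fixing $0,1,\infty$. Since $\beta$ is unbranched elsewhere, the isotopy lifts to an isotopy from $f_C$ to a deck transformation of $\beta$. By Lemma 3.2 that is the identity. Thus $f$ acts trivially on $H$. ∎

The map $\rho^*$ multiplies the intersection form by 2, so $H$ is symplectic of dimension $2h$. The eigenspaces of a symplectic map of order at most two are symplectic and mutually orthogonal. Choose a basis of a rational Lagrangian in each. This gives $h$ independent, pairwise orthogonal vectors, each preserved up to sign by $\mathrm{Aff}(X,\omega)$. Any $r$ of them span an invariant isotropic subspace of dimension $r$. This proves Theorem A. ∎

**Remark.** The genus 4 example lies in $\mathcal H(2,1,1,1,1)$ and the genus 5 example in $\mathcal H(4,4)$. In genus 5, $\pi$ has degree 5 and is branched over only two points of $T[2]$. Composing with the 2-isogeny that identifies them shows that, up to scale, this orbit contains an origami with 10 squares.

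## 4. An inequality between the slopes of the Hodge bundle

In this section $B$ is a smooth projective curve, and $f:S\to B$ is a family of stable $n$-pointed curves of genus $g\ge2$ with smooth generic fibre and sections $\sigma_1,\dots,\sigma_n$. The surface $S$ is normal. Put
$$K=\omega_{S/B},\qquad E=f_*K,\qquad \psi_i=\sigma_i^*K,\qquad Z=\sum_i m_i\sigma_i.$$

Let $L\subset E$ be a line subbundle whose general fibre is spanned by a form $\omega$ with divisor $Z$. We do not assume that $B$ is a Teichmüller curve.

The map $f^*L\to K$ has divisor $Z+V$, where $V$ is an effective Cartier divisor supported in fibres. Thus
$$K\cong f^*L\otimes\mathcal O(Z+V).\tag{3}$$
Since $L$ is a subbundle, $V$ contains no entire fibre.

Taking the leading coefficient of $\omega$ along $\sigma_i$ defines a map $s_i:L\to\psi_i^{m_i+1}$, with divisor $\Delta_i=\sigma_i^*V$. Put
$$\Delta=\sum_i\Delta_i,\qquad \ell=\deg L,\qquad e=\deg\Delta\ge0,$$
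and assume $\ell>0$. Since $(m_i+1)\deg\psi_i=\ell+\deg\Delta_i$, we have
$$\frac{\ell}{m_i+1}\le\deg\psi_i\le\frac{\ell+e}{m_i+1}.\tag{4}$$

**Lemma 4.1.** $V\le f^*\Delta$.

*Proof.* Fix $b\in B$, and let $V_b$ be the part of $V$ in the fibre $S_b$. Let $c$ be the largest multiplicity of a component of $S_b$ in $V_b$. We may assume $c>0$.

The Cartier divisor $W=cS_b-V_b$ is effective and nonzero, and it omits some component of $S_b$. Since $S_b$ is connected, some component $\Gamma$ meets $W$ without being contained in it. Then $V\cdot\Gamma=-W\cdot\Gamma<0$, and (3) gives $Z\cdot\Gamma>K\cdot\Gamma$.

If $\Gamma$ carried no marked point, the left side would be zero, while the right side would be positive by stability. So $\sigma_i(b)\in\Gamma$ for some $i$. As $\Gamma$ has multiplicity $c$ in $V$, the divisor $\Delta_i$ has multiplicity $c$ at $b$. ∎

Let $w_1\ge\dots\ge w_g$ be the Harder–Narasimhan slopes of $E$, each repeated according to the rank of its graded piece. Write $\mu_{\min}$ for the smallest slope of a vector bundle. We use three standard facts:

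* $\mu_{\min}$ does not decrease on passing to a nonzero quotient bundle.
* In characteristic zero, $\mu_{\min}$ is additive under tensor products.
* If $I\subset E$ is a subsheaf of rank at least $j$, then $w_j\ge\mu_{\min}(I)$.

**Proposition 4.2.** *If $w_j+w_{j'}>\ell+e$, then $j+j'-1\le g$ and*
$$w_{j+j'-1}\ge w_j+w_{j'}-(\ell+e).$$

*Proof.* Let $A$ and $A'$ be the smallest steps of the Harder–Narasimhan filtration of rank at least $j$ and $j'$ respectively. Then $\mu_{\min}(A)=w_j$ and $\mu_{\min}(A')=w_{j'}$.

Fix $i$. Let $k$ and $k'$ be the least orders of vanishing along $\sigma_i$ of local sections of $A$ and $A'$. Leading coefficients give nonzero maps $A\to\psi_i^{k+1}$ and $A'\to\psi_i^{k'+1}$. By (4),
$$\ell+e<w_j+w_{j'}\le(k+k'+2)\deg\psi_i\le\frac{k+k'+2}{m_i+1}\,(\ell+e).$$
Hence $k+k'\ge m_i$.

This holds for every $i$, so products of sections of $A$ and $A'$ vanish on $Z$. By (3) and Lemma 4.1, multiplication defines a map
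$$A\otimes A'\longrightarrow f_*\bigl(K^{\otimes2}(-Z)\bigr)\cong f_*\bigl(K(V)\bigr)\otimes L\subset E\otimes L(\Delta).$$
Let $I\subset E$ be the image of the resulting map $A\otimes A'\otimes L(\Delta)^{-1}\to E$. Then
$$\mu_{\min}(I)\ge w_j+w_{j'}-(\ell+e).$$

It remains to bound the rank of $I$. At a general point $b\in B$, the fibre of $I$ is spanned by the forms $\alpha\alpha'/\omega$ with $\alpha\in A_b$ and $\alpha'\in A'_b$. Fix a point of $S_b$. The nonzero elements of $A_b$ have at least $j$ distinct vanishing orders there, and those of $A'_b$ have at least $j'$. The sums of these orders take at least $j+j'-1$ values. Hence $I$ has rank at least $j+j'-1$, and the proposition follows. ∎

**Corollary 4.3.** *Let $p$ be the number of indices $j$ with $w_j>0$. Then*
$$\deg E\le\frac{p+1}{2}\,(\ell+e).\tag{5}$$

*Proof.* We have $p\ge1$ because $w_1\ge\ell>0$. If $w_1>\ell+e$, Proposition 4.2 gives $w_1\ge2w_1-(\ell+e)>w_1$, which is absurd. So $w_1\le\ell+e$.

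For $2\le j\le p$ we have $w_j+w_{p+2-j}\le\ell+e$, since otherwise Proposition 4.2 gives $p+1\le g$ and $w_{p+1}>0$. Summing over $j$,
$$\deg E\le w_1+\dots+w_p\le(\ell+e)+\frac{p-1}{2}\,(\ell+e).\qquad∎$$

**Lemma 4.4.** *We have*
$$12\deg E\ge\Bigl(2g-2+\sum_i\frac{m_i}{m_i+1}\Bigr)\ell-e.\tag{6}$$

*Proof.* Noether's formula for nodal families says that $12\deg E=K\cdot K+\delta$, where $\delta\ge0$ counts nodes with multiplicity. By (3),
$$K\cdot K=(2g-2)\ell+\sum_i m_i\deg\psi_i+K\cdot V.$$
The bundle $K(\sum_i\sigma_i)$ is ample on fibres, so $K\cdot V\ge-\sum_i\sigma_i\cdot V=-e$. Now apply (4). ∎

The next lemma is the standard description of the unitary summand of $E$.

**Lemma 4.5.** *Suppose that, over a dense Zariski open set $B^\circ$ where $f$ is smooth, $R^1f_*\mathbb R$ has a sub-local system of rank $2u$ with relatively compact monodromy. Then $p\le g-u$.*

*Proof.* By [De, Proposition 1.13], $R^1f_*\mathbb C=\bigoplus_a\mathbb V_a\otimes W_a$ as a complex variation of Hodge structure on $B^\circ$. Here each $W_a$ is constant, and each $\mathbb V_a$ is irreducible and carries a polarized variation that is unique up to renumbering.

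If $\mathbb V_a$ is unitary, uniqueness shows that it has a single Hodge type. So the sum $\mathbb U$ of the unitary terms splits into flat subbundles $\mathbb U^{1,0}\oplus\mathbb U^{0,1}$. These are complex conjugate, so each has rank at least $u$.

The local monodromies at the points of $B\setminus B^\circ$ are unipotent, hence trivial on $\mathbb U$. The bundle $E$ is the Hodge subbundle of Deligne's canonical extension. It therefore has a unitary flat direct summand of rank at least $u$. This summand is semistable of degree zero, so at least $u$ of the $w_j$ vanish. ∎

## 5. Curves with $e/\ell$ arbitrarily small

To combine (5) and (6), we need curves in $\mathbb P\mathcal M$ on which $e$ is negligible compared with $\ell$. We cannot assume that $\mathcal M$ contains a Teichmüller curve.

### 5.1. A compactification

Let $R$ be the fine moduli space of smooth $n$-pointed curves of genus $g$ with level-3 structure. It has a projective compactification $\overline R$ over which the universal curve extends to a stable pointed curve (see [dJ, §2.24]).

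Inside the bundle of lines in the Hodge bundle of $\overline R$, consider the points $(X,x_1,\dots,x_n,[\omega])$ over $R$ with $(X,\omega)\in\mathcal M$ and $\operatorname{div}\omega=\sum m_ix_i$. By (Q1) they form a locally closed algebraic set $\widetilde{\mathcal M}$, which is a finite orbifold covering of $\mathbb P\mathcal M$.

Let $Y^\circ$ be an irreducible component of $\widetilde{\mathcal M}$, and let $N$ be a smooth projective resolution of its closure. Let $N^\circ\subset N$ be the preimage of $Y^\circ$. Choose a dense Zariski open set $N_1\subset N^\circ$ that maps isomorphically onto an open subset of the smooth locus of $\widetilde{\mathcal M}$.

Over $N$ we have a projective family $\mathcal X\to N$ of stable pointed curves, and a tautological line subbundle $L$ of its Hodge bundle. As in §4, leading coefficients give maps $s_i:L\to\psi_i^{m_i+1}$. They do not vanish on $N^\circ$. Put
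$$s=s_1\otimes\cdots\otimes s_n,\qquad\Delta=\operatorname{div}s.$$
Pulling back to the normalization of any irreducible curve that meets $N^\circ$ gives the data of §4.

Embed $\mathcal X$ in a projective space with the Fubini–Study metric. Each $\sigma_i$ lies in the smooth locus of the fibres, so this induces a smooth metric on $\psi_i$. Choose also a smooth metric on $L$. We write $|\cdot|$ for these metrics and those they induce.

### 5.2. Two estimates

Let $\mathbb D$ be the unit disc.

**Lemma 5.1.** *There is a constant $C_0$ with the following property. Let $y\in N^\circ$, and let $\phi:\mathbb D\to\mathcal X_y$ be holomorphic and injective, with $\phi(0)=\sigma_i(y)$ and no other marked point in its image. Then $|\phi'(0)|\le C_0$.*

*Proof.* Using the local structure of nodal families, cover the compact space $\mathcal X$ by finitely many open sets $O$ with two properties:

* Each $O$ is relatively compact in an affine chart of the projective space.
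* The intersection of $O$ with a smooth fibre is empty, a disc, or an annulus without marked points whose core is a vanishing cycle.

Let $\eta$ be a Lebesgue number of this cover. All fibres have the same Fubini–Study area $a_0$. Fix $r_0\in(0,1)$ with $2\pi a_0<\eta^2\log(1/r_0)$.

Let $\gamma_r=\phi(\{|z|=r\})$. By the Cauchy–Schwarz inequality and injectivity,
$$\int_{r_0}^1\mathrm{length}(\gamma_r)^2\,\frac{dr}{r}\le2\pi a_0.$$
So for some $r\in(r_0,1)$, the simple closed curve $\gamma_r$ has length less than $\eta$. It therefore lies in one of the sets $O$.

The curve $\gamma_r$ bounds the disc $\phi(\{|z|<r\})$, which contains exactly one marked point. By stability, no vanishing cycle bounds such a disc. Hence $\gamma_r$ bounds a disc inside $O\cap\mathcal X_y$. Since $\mathcal X_y$ is not a sphere, the two discs coincide.

Thus $\phi$ maps $\{|z|<r_0\}$ into $O$. Cauchy's estimate in the affine chart now bounds $|\phi'(0)|$ uniformly. ∎

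**Lemma 5.2.** *There is a constant $C_1$ such that, for all $y\in N^\circ$ and $0\ne\omega\in L_y$,*
$$|\omega|\le C_1\,\mathrm{area}(\omega)^{1/2},\qquad |s_i(y)|\ge C_1^{-1}\,\mathrm{sys}(\omega).$$

*Proof.* The unit circle bundle of $L$ is compact. So any sequence with $|\omega_j|=1$ has a subsequence converging to a nonzero stable form. The limit is nonzero at some smooth point of its fibre, and near that point the convergence is uniform. Hence the areas do not tend to zero. This proves the first inequality.

Let $\varrho$ be half the length of the shortest saddle connection of $\omega$. The open flat disc of radius $\varrho$ about $\sigma_i(y)$ is embedded and contains no other zero. It has a parametrization $\phi:\mathbb D\to\mathcal X_y$ with
$$\phi^*\omega=(m_i+1)\,\varrho\, z^{m_i}\,dz.$$
By Lemma 5.1,
$$|s_i(y)|\,|\omega|=(m_i+1)\,\varrho\,|\phi'(0)|^{-m_i-1}\ge C_0^{-m_i-1}\varrho.$$
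Together with the first inequality, this gives the second after enlarging $C_1$. ∎

### 5.3. Existence of the curves

**Proposition 5.3.** *For every integer $k\ge1$ there is an irreducible curve in $N$, meeting $N_1$, on which $\deg L>k\deg\Delta\ge0$.*

*Proof.* A curve meeting $N_1$ is not contained in $\Delta$, so $\Delta$ has nonnegative degree on it. By (Q5), it suffices to show that $\mathcal O(k\Delta)\otimes L^{-1}$ is not pseudoeffective.

Suppose that it is, and let $\varphi$ be as in (Q5). Choose $y\in N_1$ with $\varphi(y)>-\infty$, and choose $\omega\in L_y$ of area one.

For $\zeta\in\mathbb D$, the form $\omega_\zeta=\omega+\zeta\overline\omega$ defines a translation surface in the $\mathrm{GL}^+(2,\mathbb R)$-orbit of $\omega$. It has area $1-|\zeta|^2$. If $\zeta=e^{2i\theta}\tanh t$, it equals $r_\theta g_tr_{-\theta}\,\omega$ up to scale.

The map $\zeta\mapsto\omega_\zeta$ is holomorphic, being affine in period coordinates. It lifts to $\widetilde{\mathcal M}$, with $0$ going to the image of $y$. By analytic continuation the lift stays in $Y^\circ$. The resolution is proper and is an isomorphism near $y$, so the disc lifts further to a holomorphic map $\tau:\mathbb D\to N^\circ$ with $\tau(0)=y$.

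Now $\omega_\zeta\otimes s(\tau(\zeta))^{-k}$ is a holomorphic frame of $\tau^*\bigl(L(-k\Delta)\bigr)$. Therefore
$$\Phi(\zeta)=\varphi(\tau(\zeta))+\log|\omega_\zeta|-k\log|s(\tau(\zeta))|$$
is subharmonic on $\mathbb D$, and $\Phi(0)>-\infty$.

Since $\varphi$ is bounded above, Lemma 5.2 gives
$$\Phi(\zeta)\le \mathrm{const}+\tfrac12\log(1-|\zeta|^2)+kn\log\frac1{\mathrm{sys}(\omega_\zeta)}.$$
By (Q4) and the inequality $\log x\le x$, the averages of the last term over the circles $|\zeta|=r$ are bounded above, uniformly in $r$. So the circle averages of $\Phi$ tend to $-\infty$ as $r\to1$. By subharmonicity they are at least $\Phi(0)$, which is a contradiction. ∎

## 6. Proof of Theorem B

### 6.1. The upper bound

Fix $k\ge1$. Let $B$ be the normalization of a curve given by Proposition 5.3, with the pulled-back family. Then $\ell>0$ and $0\le e/\ell<1/k$.

By (Q2), the Forni bundle pulls back to a local system of rank $2u$, with relatively compact monodromy, on a dense Zariski open subset of $B$. So $p\le g-u$ by Lemma 4.5. Combining (5) and (6) and dividing by $\ell$, we obtain
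$$2g-2+\sum_i\frac{m_i}{m_i+1}-\frac1k\le6(g-u+1)\Bigl(1+\frac1k\Bigr).$$
Letting $k\to\infty$ gives (1).

The sum in (1) is positive, so $3u<2g+4$. Since $u$ is an integer, $3u\le2g+3$, which is (2).

### 6.2. Equality

We use a family of square-tiled cyclic covers in the sense of [FMZ]. For $k\ge1$, let $X_t$ be the smooth projective model of
$$y^{6k}=x(x-1)(x-t),\qquad t\ne0,1,$$
and let $\omega=dx/y^{3k}$.

The map $x$ is totally ramified over $0,1,t$ and has three points over $\infty$. So the genus is $g=6k-2$. The form $\omega$ is pulled back from the elliptic curve $v^2=x(x-1)(x-t)$ by a cover branched only over 2-torsion points. Hence the nonzero multiples of the $(X_t,\omega)$ form the closed $\mathrm{GL}^+(2,\mathbb R)$-orbit of an origami.

At the finite ramification points, $y$ is a local coordinate and $dx$ vanishes to order $6k-1$. At each point over $\infty$, the functions $x$ and $y$ have poles of order $2k$ and $1$. Therefore the forms
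$$\frac{dx}{y^j}\quad(2k<j<6k),\qquad\frac{x\,dx}{y^j}\quad(4k<j<6k)$$
are holomorphic. They are independent and there are $6k-2$ of them, so they form a basis.

Let $H_j\subset H^1(X_t,\mathbb C)$ be the eigenspace of the cyclic deck group with the same character as $y^{-j}$. It is a flat subbundle over the $t$-line. Its $(0,1)$-part is conjugate to the $(1,0)$-part of $H_{6k-j}$, so it vanishes for $j\ge4k$. Thus
$$U=\bigoplus_{j=4k}^{6k-1}H_j$$
is flat and of type $(1,0)$, with rank $1+2(2k-1)=4k-1$.

The Hermitian intersection form is definite on $U$. So every vector in the real part of $U\oplus\overline U$ has a bounded orbit under the monodromy of the family. The $t$-line finitely covers the Teichmüller curve, so these vectors also have bounded orbits under the full affine group. By (Q2) they lie in $F$. Hence
$$u\ge4k-1=\lfloor2g/3\rfloor+1.$$
This completes the proof of Theorem B. ∎

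Corollary C follows from Theorems A and B, because an isotropic subbundle of the symplectic bundle $F$ has rank at most $u$.
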